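\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Mermin--Wagner theorem for strong-to-weak symmetry breaking in gapped phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that local charge conserving noise, acting for a finite time on any gapped ground state in $d=1,2$, cannot produce strong-to-weak breaking of a continuous symmetry. That is, the fidelity between the noisy state and the same state with a charge $m$ moved a distance $r$ tends to zero. In $d=2$ it is at most $Cr^{-m^2/(8\pi\sqrt{\det K})}$, where $K$ is the quadratic coefficient of the structure factor. The spin wave exponent is thus a rigorous bound. In $d=1$ the fidelity is at most $Ce^{-cr/\log r}$. Order at distance $r$ requires a time of order at least $r^{1/3}$ in $d=1$, which is optimal, and at least $(\log r)^{1/4}$ in $d=2$. We also exclude long-range order when the initial state is a one dimensional Fermi sea or a two dimensional Dirac semimetal.
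\end{abstract}

\section{Introduction}

A density matrix $\rho$ is weakly symmetric under the $U(1)$ group generated by a charge if it commutes with that charge. It is strongly symmetric if the charge has a definite value. Strong-to-weak spontaneous symmetry breaking (SWSSB; \cite{LJX}, \cite{Le}, \cite{W}) is long-range order of the fidelity correlator
\begin{equation}\label{F}
F(x,y)=\big\|\sqrt\rho\,O_xO_y^\dagger\sqrt\rho\,\big\|_1
\end{equation}
in a strongly symmetric state without ordinary long-range order. Here $O_x$ is a charged operator located at $x$, so that $F$ compares $\rho$ with the state in which a charge has been moved from $y$ to $x$.

The standard example is the uniform mixture of all configurations of a fixed number of lattice particles, for which $F(x,y)$ does not depend on $x\ne y$. For an atomic insulator, on the other hand, $F$ vanishes at large distances. We are interested in whether noise which is local, and exchanges no charge with the environment, can bring an insulator to a state with SWSSB in a finite time.

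For models of hopping particles, Hauser et al.\ \cite{Ha} found that this does not happen in $d=1$, and gave evidence for a transition to power-law decay in $d=2$; the onset time is also studied in \cite{Sh}. Ma, Sarma and Xu \cite{MSX} established a Mermin--Wagner theorem, with exponential decay in $d=1$ and power-law decay in $d=2$, when the initial state is a product state of rotors. For entangled initial states, attention has centred on density dephasing. Wan and Jian \cite{WJ} proved that dephasing of finite strength gives no SWSSB for single-fermion operators. Complete dephasing of a two dimensional Fermi gas does give SWSSB experimentally \cite{Ex}. Sarma \cite{Sa} predicts that completely dephased insulators in $d=2$ have at most power-law order, and computes the exponent in a Gaussian approximation.

In this note we prove a Mermin--Wagner theorem for every gapped ground state, interacting or topologically ordered, and every local charge conserving noise. In $d=2$ the bound has exactly the Gaussian exponent.

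Our setting is as follows. The lattice $\Lambda$ is $\Z^d$ or a torus $(\Z/L\Z)^d$. We write $B(z,s)$ for closed Euclidean balls. Each site carries a finite dimensional spin or finitely many fermionic modes, and an integer valued charge $q_z$ with $\|q_z\|\le q$. For finitely supported real $\varphi$, put $Q(\varphi)=\sum_z\varphi(z)q_z$. A local operator $O$ has charge $m$ if $[Q(\varphi),O]=mO$ whenever $\varphi=1$ on its support. It is \emph{neutral} if it has charge $0$ and, for fermions, is even.
\begin{enumerate}
\item The initial state $\omega$ is a \emph{gapped ground state} of $H=\sum_zH_z$, where $H_z$ is neutral, is supported in $B(z,R)$ and has norm at most $J$. By this we mean that in the Hilbert space of $\omega$ (the GNS space if $\Lambda=\Z^d$) the lowest eigenvalue is simple and lies at least $\Delta>0$ below the rest of the spectrum.
\item The \emph{noise} is the evolution for a time $t$ under a Lindbladian $\sum_z\mathcal L_z$, possibly time dependent. In the Heisenberg picture,
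\[
\mathcal L_zO=i[h_z,O]+\tfrac12\sum_j\big(L_{z,j}^\dagger[O,L_{z,j}]+[L_{z,j}^\dagger,O]L_{z,j}\big).
\]
The operators $h_z,L_{z,j}$ are neutral and supported in $B(z,R)$, and $\|h_z\|+\sum_j\|L_{z,j}\|^2\le J$. We also allow circuits of $t$ layers, each a product of channels with neutral Kraus operators on disjoint sets of diameter at most $R$.
\item The operators $O_x,O_y$ have charge $m\ge1$ and norm at most $1$. They are supported within a distance $r_0\ge1$ of $x$ and $y$ respectively.
\end{enumerate}
In \eqref{F}, $\rho$ is the state after the noise. On $\Z^d$ it is the reduced density matrix of any finite set containing $B(x,r/2+r_0)\cup B(y,r/2+r_0)$. Here and below $r=|x-y|\ge3$.

Let $G(z,w)$ be the covariance of $q_z$ and $q_w$ after the noise, and define the $d\times d$ matrix
\[
\kappa(z)=-\frac12\sum_wG(z,w)\,(w-z)(w-z)^{T}.
\]
On a torus, $w-z$ is a shortest displacement. A positive definite matrix $K$ is called \emph{admissible} if $\Lambda$ is tiled by cubes of some side $p$, on each of which the average of $\kappa$ is at most $K$. For a periodic state on $\Z^d$, let $\bar\kappa$ be the average over a period. The structure factor is then $k^T\bar\kappa k+O(|k|^4)$, and every positive definite $K\ge\bar\kappa$ is admissible.

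\begin{theorem}\label{T2}
Let $d=2$. For every admissible $K$,
\begin{equation}\label{power}
F(x,y)\le C'\,r^{-m^2/(8\pi\sqrt{\det K})}.
\end{equation}
The matrix $K=C(1+t)^4\,\mathrm{Id}$ is always admissible. Moreover,
\begin{equation}\label{speed2}
F(x,y)\le C\big((1+t)^4/\log r\big)^{1/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T1}
Let $d=1$. Then $F(x,y)\le C'e^{-c'r/\log r}$, and
\begin{equation}\label{speed1}
F(x,y)\le C\big((1+t)^3/r\big)^{1/2}.
\end{equation}
Conversely, let $\ell\ge3$ and let $L$ be a multiple of $2\ell$. There are a product state and a circuit of depth at most $9\ell$ for which $F(x,y)\ge\frac14e^{-5r/\ell^3}$ for all distinct $x,y$ in a sublattice of spacing $2\ell$.
\end{theorem}

The constant $C$ depends only on $q,R,J,\Delta,r_0$. The constants $C',c'>0$ may also depend on $t,K,p$. None depends on $L$. In Section \ref{gapless} we remove the gap assumption for free fermions.

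\section{Clustering with a conserved charge}

In this section we isolate the one property of the noisy state that the proofs use. For a finite set $X$, let $X_D$ be the set of sites within distance $D$ of $X$. We consider states $\av{\cdot}$ for which there are constants $a,\xi$ and a range $\tau\ge1$ such that
\begin{equation}\label{C}
|\av{AB}-\av A\av B|\le a|X|\,\|A\|\,\|B\|\,e^{-D/\xi}\qquad(D\ge\tau)
\end{equation}
whenever $A$ is neutral and supported in $X$, and $B$ is neutral and \emph{commutes with every neutral operator supported in $X_D$}.

This is stronger than ordinary clustering, because $B$ may depend on the total charge in $X_D$. In particular, $B$ can be any function of $Q(\varphi)$ if $\varphi$ is constant on $X_D$.

Take $A=q_z$. The choice $B=q_w$ gives $|G(z,w)|\le aq^2e^{-|z-w|/\xi}$ for $|z-w|>\tau$. Since always $|G|\le q^2$, we get
\begin{equation}\label{moment}
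\sum_u|u|^2\sup_z|G(z,z+u)|\le C\tau^{d+2},
\end{equation}
with $C$ depending only on $a,\xi,q$. Choosing for $B$ the total charge in $B(z,D)$ and letting $D\to\infty$ gives the sum rule
\begin{equation}\label{sum}
\sum_wG(z,w)=0.
\end{equation}

\textbf{Linear statistics}

Expanding the square and using \eqref{sum}, we have
\begin{equation}\label{var}
\var\,Q(\varphi)=-\frac12\sum_{z,w}\big(\varphi(z)-\varphi(w)\big)^2G(z,w).
\end{equation}
Ghosh and Lebowitz \cite{GL} used this identity, together with the criterion of Ghosh and Peres \cite{GP}, to prove number rigidity of superhomogeneous point processes.

Linear statistics also control the fidelity. Call $\varphi$ a \emph{cutoff} if it is constant on $B(x,r_0)$ and on $B(y,r_0)$, with $\varphi(x)-\varphi(y)=1$. Given cutoffs $\varphi_k$, put $S_k=Q(\varphi_k)-\av{Q(\varphi_k)}$. For any positive functions $g_k$,
\begin{equation}\label{CS}
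F(x,y)^2\le\Big\langle\prod_kg_k(S_k)\Big\rangle\Big\langle\prod_kg_k(S_k+m)^{-1}\Big\rangle .
\end{equation}
Indeed, write $O=O_xO_y^\dagger$ and $g=\prod_kg_k(S_k)$. By the Cauchy--Schwarz inequality,
$F\le\|\sqrt\rho\,g^{1/2}\|_2\,\|g^{-1/2}O\sqrt\rho\|_2$;
this is one half of Alberti's formula \cite{Al}. Since $S_kO=O(S_k+m)$, we have $g^{-1/2}O=O\prod_kg_k(S_k+m)^{-1/2}$. Now \eqref{CS} follows from $\|O\|\le1$.

For a single cutoff, take $\theta>4\var\,Q(\varphi)/m^2$, and let $g=1$ on $[m/2,\infty)$ and $g=\theta$ elsewhere. By Chebyshev's inequality the two factors in \eqref{CS} are at most $2\theta$ and $2$. Hence
\begin{equation}\label{one}
F(x,y)\le4\big(\var\,Q(\varphi)\big)^{1/2}.
\end{equation}
Both \eqref{CS} and \eqref{one} hold in every state.

\section{Gapped ground states under noise}\label{noise}

We now show that the noisy state satisfies \eqref{C} with $\tau=C(1+t)$, and with $a,\xi$ independent of $t$. We use the Lieb--Robinson bound for Lindbladians (\cite{Po}, \cite{NVZ}) and the proof of exponential clustering (\cite{HK}, \cite{NS}). We repeat both arguments, since we need them when only commutators with neutral operators are small. On $\Z^d$ the dynamics is the norm limit of dynamics with finitely many terms, and all our estimates are uniform in the number of terms.

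\textbf{Propagation}

Let $O$ be neutral and commute with all neutral operators supported in a set $U$. Let $O(s)$ be its Heisenberg evolution. For a finite set $W$, let $\epsilon_W(s)$ be the supremum of $\|[N,O(s)]\|$ over neutral $N$ supported in $W$ with $\|N\|\le1$. Write $\epsilon_z=\epsilon_{B(z,R)}$, so that $\|\mathcal L_zO(s)\|\le J\epsilon_z(s)$.

The terms $\mathcal L_z$ with $\dist(z,W)>R$ commute with $[N,\cdot\,]$ and generate contractions. Duhamel's formula therefore gives
\begin{equation}\label{rec}
\epsilon_W(s)\le\epsilon_W(0)+2J\sum_{\dist(z,W)\le R}\int_0^s\epsilon_z(s')\,ds'.
\end{equation}
We iterate this starting from $W=B(z,R)$. The centre moves by at most $2R$ at each step, and the initial terms vanish as long as the ball stays in $U$. After $n$ such steps we have the bound $2\|O\|(C s)^n/n!\le2\|O\|e^{vs-n}$, with $v=v(R,J)$. Thus
\begin{equation}\label{LR}
\epsilon_z(s)\le4\|O\|e^{vs-\ell/(2R)}\qquad\text{if }B(z,\ell)\subset U.
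\end{equation}
Let $T$ be the Heisenberg map of the noise, and $T'$ the map with the terms $z\in Z$ removed. By Duhamel's formula again,
\begin{equation}\label{cut}
\|TO-T'O\|\le J\sum_{z\in Z}\int_0^t\epsilon_z(s)\,ds.
\end{equation}

For a circuit, index each gate by one of its sites. A gate fixes every operator that commutes with its Kraus operators, so $U$ shrinks by at most $R$ in each layer. Hence $TO=T'O$ if $B(z,R(t+1))\subset U$ for all $z\in Z$. This replaces \eqref{LR} and \eqref{cut} below.

\textbf{The initial state}

Let $A,B,X,D$ be as in \eqref{C}, with $D\ge1$. We may assume that $\omega(A)=0$ and $\|A\|=\|B\|=1$. Put $f(s)=\omega([A,e^{isH}Be^{-isH}])$. Applying \eqref{rec} and \eqref{LR} to $B$, with the dynamics of $\pm H$, we get
\[
|f(s)|\le C|X|\,|s|\,e^{v|s|-D/(2R)}.
\]
By the spectral theorem, $f(s)=\int e^{isE}d\mu_1(E)-\int e^{-isE}d\mu_2(E)$. The complex measures $\mu_1,\mu_2$ are supported in $[\Delta,\infty)$ and have total variation at most $1$. Both have total mass $\omega(AB)$, because $A$ and $B$ commute. It follows that
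\[
\int_{\mathbb R}\frac{f(s)}s\,e^{-s^2/D}\,ds=i\pi\int\mathrm{erf}\Big(\frac{E\sqrt D}2\Big)d(\mu_1+\mu_2)=2\pi i\,\omega(AB)+O\big(e^{-\Delta^2D/4}\big).
\]
On the left we use the above bound on $f$ for $|s|\le D/(4Rv)$, and $|f|\le2$ for other $s$. The integral is then at most $C|X|e^{-cD}$. So $\omega$ satisfies \eqref{C} with $\tau=1$.

\textbf{The noisy state}

Keep the same $A,B,X$, and let $D\ge24R+4$. Remove from the noise the terms with $D/3\le\dist(z,X)\le2D/3$. There are at most $C|X|D^d$ such sites, and each has $B(z,D/4)\subset U:=X_D\setminus X$. The operators $A$, $B$ and $AB$ commute with all neutral operators supported in $U$. For each of them, \eqref{LR} and \eqref{cut} give
\begin{equation}\label{cut2}
\|TO-T'O\|\le C|X|D^d\,t\,e^{vt-D/(8R)}\le C|X|e^{-cD},
\end{equation}
provided $D\ge C(1+t)$.

The remaining terms form an inner group, supported in $X_{D/3+R}$, and an outer group, supported outside $X_{2D/3-R}$. The operators of the inner group commute with $B$ and with those of the outer group. Therefore
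\begin{equation}\label{factor}
T'(AB)=(T'A)(T'B).
\end{equation}
Here $T'A$ is neutral and supported in $X_{D/3+R}$, while $T'B$ is neutral and commutes with all neutral operators in $X_{2D/3-R}$. We apply \eqref{C} for $\omega$ to this pair, with separation $D/4$. Together with \eqref{cut2}, this proves \eqref{C} for the noisy state $\omega\circ T$, with $\tau=C(1+t)$.

\section{Decay of the fidelity in $d=2$}

We begin with a single cutoff, which gives the dependence on time. Since $F\le1$, we may assume that $r$ is large. Put $x$ at the origin, let $|z|_*=\max(|z|,r_0)$ and $h=\log(r/2r_0)$, and take
\[
\varphi(z)=\big(1-h^{-1}\log(|z|_*/r_0)\big)_+ .
\]
If $|z|\le|w|$, then $|\varphi(z)-\varphi(w)|\le|z-w|/(h|z|_*)$, and the difference vanishes for $|z|>r/2$. By \eqref{var} and \eqref{moment},
\[
\var\,Q(\varphi)\le\frac{C\tau^4}{h^2}\sum_{|z|\le r/2}|z|_*^{-2}\le\frac{C\tau^4}{h}.
\]
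With \eqref{one}, this proves \eqref{speed2}. The bound \eqref{moment} also shows that $C\tau^4\,\mathrm{Id}$ is admissible, with $p=1$.

\textbf{Power-law decay}

To prove \eqref{power} we use many thin shells around each of $x$ and $y$. The statistic of each shell has a large variance, so its contribution to \eqref{CS} is determined by second moments alone. The product over shells plays the role of the complex rotation of McBryan and Spencer \cite{MS}. From here to the end of the section, constants may depend on $t,K,p$.

\emph{One statistic.} Let $S$ be a random variable with mean $0$ and variance at most $V$, where $V$ is large. We claim that there is a function $g$ with values in $[1/2,2]$ such that
\begin{equation}\label{block}
\av{g(S)}\,\av{g(S+m)^{-1}}\le1-\frac{m^2}{4V}+O(V^{-4/3}).
\end{equation}
Let $\chi(u)$ be the point of $[-V^{2/3},V^{2/3}]$ nearest to $u$. Put $\lambda=m/(2V)$ and $g=1+\lambda\chi$. Then $\av{g(S)}=1+\alpha$ with $\alpha=\lambda\av{\chi(S)}=O(V^{-1/3})$. Since $\chi$ is nondecreasing, Chebyshev's inequality gives
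\[
\av{\chi(S+m)}\ge\av{\chi(S)}+m-O(V^{-1/3}).
\]
Also $\av{\chi(S+m)^2}\le V+m^2$ and $g^{-1}=1-\lambda\chi+\lambda^2\chi^2(1+O(V^{-1/3}))$. Hence
\[
\av{g(S+m)^{-1}}\le1-\alpha-\lambda m+\lambda^2V+O(V^{-4/3}).
\]
Multiplying by $1+\alpha$ gives \eqref{block}.

\emph{The variance of a shell.} Let $|z|_K=(z^TK^{-1}z)^{1/2}$. Define $\varphi_k$ to be $1$ for $|z|_K\le k^4+k^2$, to be $0$ for $|z|_K\ge(k+1)^4$, and to be linear in $|z|_K$ in between. We use $k_0\le k\le n$, where $k_0$ is a large constant and $n\asymp r^{1/4}$ is the last index whose outer ellipse lies within distance $r/3$ of the origin. On a torus this disc embeds in the plane.

The $k$th shell has width $w_k=(k+1)^4-k^4-k^2$ in the norm $|\cdot|_K$. Inside it, $\nabla\varphi_k^TK\nabla\varphi_k=w_k^{-2}$, the gradient is $O(k^{-3})$, and the Hessian is $O(k^{-7})$.

Consider the sum \eqref{var}. Pairs with $|z-w|>k$ contribute $O(e^{-ck})$. Among the other pairs, only those with $z$ within distance $k$ of the shell contribute. Call a tile of side $p$ interior if it lies in the shell at distance more than $k$ from its boundary. There are $O(k^5)$ contributing sites $z$ outside the interior tiles, and each contributes $O(k^{-6})$. By Taylor's formula, a site in an interior tile contributes
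\[
\nabla\varphi_k(z)^T\kappa(z)\nabla\varphi_k(z)+O(k^{-10}).
\]
The gradient changes by $O(k^{-7})$ across a tile. By admissibility, an interior tile therefore contributes at most $p^2w_k^{-2}+O(k^{-10})$. The area of the shell is $\pi\sqrt{\det K}\,w_k\big((k+1)^4+k^4+k^2\big)$. Altogether,
\begin{equation}\label{Vk}
\var\,Q(\varphi_k)\le V_k:=\frac\pi2\sqrt{\det K}\;k+C.
\end{equation}

\emph{Factorization.} Let $g_k$ be the function in \eqref{block} for $V=V_k$. Let $f_k$ denote either $g_k(S_k)$ for all $k$, or $g_k(S_k+m)^{-1}$ for all $k$. In both cases $1/2\le f_k\le2$.

The product $f_{k_0}\cdots f_{k-1}$ is supported in $X=\{|z|_K\le k^4\}$. The function $\varphi_k$ equals $1$ on $X_D$ with $D=ck^2$, and $D\ge\tau$ if $k_0$ is large. Set $u_k=\av{f_{k_0}\cdots f_k}/(\av{f_{k_0}}\cdots\av{f_k})$. Then \eqref{C} gives
\[
u_k\le u_{k-1}+Ck^84^ke^{-ck^2},
\]
so the $u_k$ are bounded.

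We repeat the construction around $y$, with the cutoffs $-\varphi_k(\cdot-y)$, and call the resulting factors $f'_k$. The two products are supported at distance at least $r/3$ from each other. By \eqref{C}, their covariance is at most $Cr^24^ne^{-cr}$. This is at most $C4^{-n}$, because $n\asymp r^{1/4}$. Hence
\[
\Big\langle\prod_kf_kf'_k\Big\rangle\le C\prod_k\av{f_k}\av{f'_k}.
\]
We insert this in both factors of \eqref{CS}, and use \eqref{block} and \eqref{Vk}:
\[
F(x,y)\le C\prod_{k=k_0}^n\Big(1-\frac{m^2}{2\pi\sqrt{\det K}\,k}+O(k^{-4/3})\Big)\le C\,n^{-m^2/(2\pi\sqrt{\det K})}.
\]
Since $n\asymp r^{1/4}$, this is \eqref{power}, and Theorem \ref{T2} is proved.

\begin{remark}
The Gaussian formula of \cite{Sa}, with structure factor $k^TKk$, gives exactly the exponent in \eqref{power}. If the state is periodic and $\bar\kappa$ is singular, then $F$ decays faster than every power.
\end{remark}

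\begin{remark}\label{half}
If we use only the shells around $x$, we get half the exponent, but $O_y$ may be any local operator of norm at most $1$. Taking $O_y=1$ excludes local SWSSB in the sense of \cite{DLW}. The same applies in $d=1$, where all our cutoffs are centred at $x$.
\end{remark}

\begin{remark}
Suppose that a compact connected Lie group acts by the same representation at each site, and that the operators defining $H$ and the noise are invariant. Every nontrivial irreducible representation is spanned by the translates of a vector of nonzero weight. So a local operator with zero group average is a finite sum of operators, each charged under some circle subgroup. Since \eqref{F} is subadditive in $O_x$, Remark \ref{half} excludes SWSSB for nonabelian groups as well.
\end{remark}

\section{Decay of the fidelity in $d=1$}

Let $\varphi$ equal $1$ for $|z-x|\le s$ and $0$ for $|z-x|\ge s+w$, and be linear in between. It is a cutoff if $r_0\le s$ and $s+w\le r/2$. By the Cauchy--Schwarz inequality, $\sum_z(\varphi(z+u)-\varphi(z))^2\le2u^2/w$. So \eqref{var} and \eqref{moment} give
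\[
\var\,Q(\varphi)\le C\tau^3/w.
\]
Taking $w$ of order $r$ in \eqref{one} proves \eqref{speed1}.

For the stronger bound at fixed $t$, we arrange many cutoffs as in a Cantor set, a device used for mixing sequences in \cite{MPR}. Constants may now depend on $t$. Fix $w$ so that the variance above is at most $1/256$. Let $g=8$ on $[m/2,\infty)$ and $g=1/8$ elsewhere. By Chebyshev's inequality, $\av{g(S)}$ and $\av{g(S+m)^{-1}}$ are both at most $1/4$.

A block of level $0$ is one such cutoff, and it occupies the radii $[s,s+w]$. A block of level $j$ consists of two blocks of level $j-1$, whose intervals of radii are separated by $D_j=M(2^j+\log r)$. Let $\beta_j$ be the largest value of either factor in \eqref{CS}, over all blocks of level $j$ within $[r_0,r/2]$.

The cutoffs of the outer half are constant on the $D_j$-neighbourhood of the support of the inner half. By \eqref{C},
\[
\beta_j\le\beta_{j-1}^2+Cr\,8^{2^j}e^{-D_j/\xi}\le\beta_{j-1}^2+\tfrac14\,2^{-2^j}
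\]
if the constant $M$ is large. By induction, $\beta_j\le\frac12\,2^{-2^j}$. A block of level $j$ occupies a length at most $C2^j(j+\log r)$, so for large $r$ we may take $2^j\ge cr/\log r$. Thus $F(x,y)\le Ce^{-cr/\log r}$.

\textbf{Optimality of the time scale}

We now construct the circuit of Theorem \ref{T1}. Each site carries an occupation bit, which is its charge, and a neutral flag bit. Initially the ring consists of segments $1^\ell0^\ell$, and all flags are $0$. This is the gapped ground state of an on-site Hamiltonian. All gates are classical, act on neighbouring sites and conserve the charge, so their Kraus operators are neutral. Recall that the gates $10\to01$, applied alternately to odd and even bonds, move all particles in an interval of $2\ell$ sites to its right end in $2\ell$ layers.

First, run this sorting procedure in each segment, starting with the parity of the middle bond. The $k$th particle is due to cross that bond in layer $2k-1$. Let $Y$ have the law
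\[
\nu(j)=\frac2\ell\sin^2\frac{\pi j}\ell,\qquad0<j<\ell.
\]
If the flag at the middle bond is $0$, let the $k$th particle cross with probability $\mathbb P(Y\ge k\mid Y\ge k-1)$. If it does not cross, set the flag to $1$, which blocks the bond from then on. After $2\ell$ layers, reset the flags. The numbers $Y_i$ of particles that have crossed in the different segments are independent with law $\nu$.

Call the $2\ell$ sites between two consecutive middle bonds a cell. Cell $i$ now contains $n_i=\ell+Y_i-Y_{i+1}$ particles, and $2\le n_i\le2\ell-2$. In each cell, do the following in order:
\begin{enumerate}
\item Sort all particles to the left.
\item Sort the sites $2,\dots,2\ell$ to the right.
\item Exchange sites $1$ and $2$ with probability $1/2$.
\item Sort the sites $2,\dots,2\ell$ to the right again.
\end{enumerate}
The total depth is at most $9\ell$. The first site of cell $i$ now holds an independent fair bit $b_i$, and the other $n_i-b_i$ particles sit at the right end of the cell.

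Let $x,y$ be the first sites of cells $i$ and $i'=i+r/(2\ell)$, and let $O_x,O_y$ create a particle there. Then $O_xO_y^\dagger$ changes $(b_i,b_{i'})$ from $(0,1)$ to $(1,0)$, and changes $n$ to $n+e_i-e_{i'}$. As $\rho$ is diagonal,
\[
F(x,y)=\frac14\sum_n\sqrt{\mathbb P(n)\,\mathbb P(n+e_i-e_{i'})}.
\]
The same change of $n$ results from lowering each of $Y_{i+1},\dots,Y_{i'}$ by one. The Cauchy--Schwarz inequality, applied on each fibre of the map $Y\mapsto n$, gives
\[
F(x,y)\ge\frac14\Big(\sum_j\sqrt{\nu(j)\nu(j-1)}\Big)^{r/(2\ell)}=\frac14\Big(\cos\frac\pi\ell\Big)^{r/(2\ell)}\ge\frac14e^{-5r/\ell^3}.
\]
This completes the proof of Theorem \ref{T1}.

\section{Gapless fermions}\label{gapless}

In this section $\Lambda$ is a torus, each site carries at most $q$ fermionic modes $c_{z\alpha}$, and the charge is the particle number. The initial state $\omega$ is a Slater determinant with
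\begin{equation}\label{kernel}
|\omega(c_{z\alpha}^\dagger c_{w\beta})|\le a_0(1+|z-w|)^{-d}.
\end{equation}
This is the decay of a Fermi sea with finitely many Fermi points in $d=1$, and of a semimetal with Dirac points in $d=2$. The noise is as before, and need not be Gaussian.

\begin{theorem}
Under \eqref{kernel}, $F(x,y)\le C(\log r)^{-1/2}$ in $d=1$, and $F(x,y)\le C(\log\log r)^{-1/2}$ in $d=2$. The constant depends on $a_0,q,R,J,r_0,t$, but not on $L$.
\end{theorem}

We first show that after the noise
\begin{equation}\label{decay}
|G(z,w)|\le C(1+|z-w|)^{-2d}.
\end{equation}
Let $A,B$ be even operators on disjoint sets $X,X'$, with Majorana generators $\gamma_i$ and $\gamma'_j$. Put $\partial_iA=\frac12(\gamma_iA\mp A\gamma_i)$, with the upper sign on even and the lower sign on odd operators. This operation removes $\gamma_i$ from the monomials that contain it and kills the others. It does not increase the norm.

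We group the pairings in Wick's theorem according to the sets $I,I'$ of generators that are paired between $X$ and $X'$. This gives
\[
\omega(AB)=\sum_{|I|=|I'|}\pm\det\big(\omega(\gamma_i\gamma'_j)\big)_{i\in I,\,j\in I'}\;\omega(\partial_IA)\,\omega(\partial_{I'}B).
\]
Terms with $|I|$ odd vanish. With $\sigma=\sum_{i,j}|\omega(\gamma_i\gamma'_j)|$, the absolute values of the determinants of size $k$ sum to at most $\sigma^k/k!$. Hence
\begin{equation}\label{wick}
|\omega(AB)-\omega(A)\omega(B)|\le\min(2,\cosh\sigma-1)\,\|A\|\,\|B\|\le C\sigma^2\|A\|\,\|B\|.
\end{equation}

Let $D=|z-w|$. The estimates \eqref{cut2} and \eqref{factor} do not involve the state, and they give $\|T(q_zq_w)-(Tq_z)(Tq_w)\|\le Ce^{-cD}$. Next, truncate the noise to the terms within distance $\ell$ of $z$, and take differences in $\ell$. By \eqref{LR} and \eqref{cut}, $Tq_z=\sum_{\ell\ge0}A_\ell$, where $A_\ell$ is neutral, is supported in $B(z,\ell+R)$, and has norm at most $Ce^{-c\ell}$. Similarly $Tq_w=\sum_{\ell'}B_{\ell'}$.

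The covariance of $A_\ell$ and $B_{\ell'}$ in $\omega$ is at most
\[
Ce^{-c(\ell+\ell')}(1+\ell+\ell')^{4d}(1+D)^{-2d}.
\]
This follows from \eqref{kernel} and \eqref{wick} if $\ell+\ell'+2R\le D/2$, and from the norms alone otherwise. Summing over $\ell,\ell'$ proves \eqref{decay}.

The particle number is fixed, so \eqref{sum} and \eqref{var} hold. Therefore $\var\,Q(\varphi)\le C\mathcal E(\varphi,\varphi)$, where
\[
\mathcal E(\varphi,\psi)=\sum_{z\ne w}\frac{(\varphi(z)-\varphi(w))(\psi(z)-\psi(w))}{|z-w|^{2d}}.
\]
We average cutoffs over scales, as in \cite{GP} and \cite{Gh}. Let $\psi_j$ decrease linearly in $|z-x|$ from $1$ at radius $2^j$ to $0$ at radius $2^{j+1}$. For $j\ge1$,
\[
\mathcal E(\psi_j,\psi_j)\le C2^{jd}\sum_{u\ne0}\frac{\min(1,4^{-j}|u|^2)}{|u|^{2d}}\le Cj^{d-1}.
\]
If $k\ge j+2$, a pair contributing to $\mathcal E(\psi_j,\psi_k)$ has one point in $B(x,2^{j+1})$ and the other outside $B(x,2^k)$. So $|\mathcal E(\psi_j,\psi_k)|\le C2^{-(k-j)d}$. For $k=j+1$ we use the Cauchy--Schwarz inequality. It follows that $\varphi=\sum_j\theta_j\psi_j$ satisfies
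\[
\mathcal E(\varphi,\varphi)\le C\sum_j\theta_j^2j^{d-1}.
\]
Let $j\ge1$ range over $r_0\le2^j\le r/4$, and take $\theta_j$ proportional to $j^{1-d}$, with sum $1$. Then $\varphi$ is a cutoff, and $\var\,Q(\varphi)\le C/\sum_jj^{1-d}$. The sum is of order $\log r$ in $d=1$ and $\log\log r$ in $d=2$. The theorem follows from \eqref{one}.

\section{Concluding remarks}

For a gapped ground state on $\Z^d$, $d=1,2$, we have constructed functions equal to $1$ on any given ball whose linear statistics have arbitrarily small variance after the noise. By the criterion of \cite{GP}, the measured charges are therefore number rigid. At every finite time, the charges outside a bounded region determine the total charge inside it.

The restriction to $d\le2$ is natural. In $d\ge3$, Peres and Sly \cite{PS} showed that sufficiently large independent Gaussian displacements destroy the number rigidity of a lattice. Some condition on the initial state is also to be expected. A two dimensional metal has density correlations of order $|z-w|^{-3}$, too slow for our argument, and it is predicted and observed to acquire SWSSB under complete dephasing (\cite{Sa}, \cite{Ex}).

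We have not shown that the time $(\log r)^{1/4}$ in $d=2$ is attained. In $d=1$ the decay is exponential for product states \cite{MSX}, and we expect that the factor $\log r$ in Theorem \ref{T1} can be removed for all gapped states. Our proofs also assume bounded on-site charges, whereas \cite{MSX} allows rotors.

\end{document}
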